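# Polynomial Lax pairs of nonlinear evolution equations: a classification in all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A search for a Lax pair normally begins by fixing the order of the operator $L$ and imposing a scaling symmetry. We remove both restrictions. For polynomial evolution systems with a constant solution, of any order and with any number of components, we determine all nontrivial monic scalar differential Lax operators with polynomial coefficients. After a gauge transformation, $L$ is a polynomial in an operator of one of two kinds: a generic Gelfand–Dickey operator, or a product of two generic operators, each symmetric or skew-symmetric. Consequently the system is mapped by a differential substitution to a Drinfel'd–Sokolov system from one of four series. The proof uses the poles of formal scattering amplitudes. As an application, we list all such Lax operators for the three-parameter family of fifth-order KdV-like equations.

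*AMS Subject Classification:* 37K10, 35Q53, 12H05.

## 1. Introduction

Since Lax [1] wrote the KdV equation as $L_t=[M,L]$, scalar differential operators have been a main source of integrable systems. Gelfand and Dickey [2] constructed the flows of a generic operator of any order. Drinfel'd and Sokolov [3] showed that products of a symmetric or skew-symmetric operator with a second such operator also carry flows, and related them to affine Lie algebras; see also [4, 5]. De Sole, Kac and Valeri [6] developed the general theory of operators whose Lax equations are consistent. These constructions do not tell us whether other differential Lax operators exist.

Hickman, Hereman, Larue and Göktaş [7] started from the equation instead. They fixed the order of $L$, assumed scaling invariance, and reduced the Lax equation to an algebraic system. For the fifth-order KdV-like family they found the operators of orders two and three, including a second one for the Sawada–Kotera equation. Sakovich [8] and Talati [9] later related it to the first. Such a computation settles one order at a time. It may also return a fake pair, a difficulty discussed in [10, 11].

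Classifications valid in all orders have mostly concerned symmetries. Sanders and Wang [12] treated homogeneous scalar equations. Mikhailov, Novikov and Wang [13] recently obtained integrability conditions for two-component systems of odd order, with complete homogeneous lists in orders three and five. Their non-triangular S-integrable systems are all related to Drinfel'd–Sokolov systems. For difference operators with free coefficients, Carpentier [14] has studied which supports admit Lax hierarchies.

In this paper we prove that the differential operators of [2, 3] account for every nontrivial polynomial Lax pair. The orders and the number of components are arbitrary. No scaling symmetry is assumed, and nothing is required of the linear part of the system or of $L$. The model operators are known, and the new result is that the list is complete.

We use the symbolic method [15, 12, 16], the Born series, and a non-resonance argument in the spirit of Zakharov and Schulman [17]. Section 2 states the theorem. Sections 3 and 4 prepare its proof, which is given in Section 5. Examples follow in Section 6, and the fifth-order family is treated in Section 7.

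## 2. Lax Pairs in Normal Form

Let $\mathcal A$ be the ring of complex polynomials in $u^1,\dots,u^N$ and their $x$-derivatives, and let $D$ be the total $x$-derivative. Consider a system

$$\mathbf u_t=\mathbf F,\qquad \mathbf F\in\mathcal A^N, \tag{1}$$

which has a constant solution. We translate that solution to $\mathbf u=0$. Any parameters in (1) are treated as numbers.

A *Lax pair* consists of operators $L,M\in\mathcal A[D]$, with $L$ monic of order $n\ge1$, such that $L_t=[M,L]$ by virtue of (1). The *constant part* of an operator is its value at $\mathbf u=0$. For a monic operator $X$ of order $s$, let $\operatorname{sub}X$ be the coefficient of $D^{s-1}$, and put $X^\dagger=(-1)^sX^*$, where $X^*$ is the formal adjoint.

The residue of a commutator of pseudodifferential operators is a total derivative [18]. Hence
$$(\operatorname{sub}L)_t=\operatorname{res}(L_tL^{-1})=\operatorname{res}[ML^{-1},L]=nh_x$$
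for some $h\in\mathcal A$. Replace $D$ by $D-\frac1n\operatorname{sub}L$ in both operators and add $h$ to $M$. This gauge transformation gives a Lax pair with $\operatorname{sub}L=0$, which we call *normalised*. A pair is *trivial* if its normalised form satisfies $L_t=cL_x$ for a constant $c$.

**Example 1.** For the modified KdV equation, the operators $(D+u)^n$ found in [7] normalise to $D^n$ and are trivial. The one-parameter family found there normalises to $D^2+\frac16(\alpha u^2\pm\sqrt{-6\alpha}\,u_x)$, which is nontrivial for $\alpha\neq0$.

For a normalised pair, $[M,L]$ has order at most $n-2$, which forces the leading coefficient of $M$ to be constant. Induction on the order gives the familiar expansion

$$M=\sum_{j\ge0}c_jM_j,\qquad M_j=(L^{j/n})_+,\quad c_j\in\mathbb C. \tag{2}$$

In particular, given $L$, the operator $M$ is determined by its constant part.

A monic operator $X=X^\dagger$ of order $s$ can be written uniquely as
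$$X=D^s+\sum_{i=1}^{\lfloor s/2\rfloor}\left(w_iD^{s-2i}+D^{s-2i}w_i\right).$$
We call the $w_i$ its *fields*. Elements of $\mathcal A$ are *differentially independent* if they and all their $x$-derivatives are algebraically independent.

**Theorem 1.** *Let $(L,M)$ be a nontrivial normalised Lax pair for (1). Then $L=f(L_0)$, where $f$ is a polynomial with constant coefficients and $(L_0,M)$ is a normalised Lax pair of one of the following types. Here $n\ge2$ is the order of $L_0$.*

**I.** *$L_0=D^n+w_1D^{n-2}+\dots+w_{n-1}$, and its $d=n-1$ fields $w_i$ are differentially independent.*

**II.** *$n\ge3$ and $L_0=AB$, where $A=A^\dagger$ and $B=B^\dagger$ are monic operators over $\mathcal A$ of orders $a\ge1$ and $b\ge0$. Their $d=\lfloor a/2\rfloor+\lfloor b/2\rfloor$ fields are differentially independent. After a polynomial in $L_0$ is subtracted, $M$ is a linear combination of the $(L_0^{j/n})_+$ with $j$ odd, and*

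$$A_t=MA+AM^*,\qquad B_t=-BM-M^*B. \tag{3}$$

*In both cases the linear parts of the fields are independent over $\mathbb C[D]$, so $d\le N$.*

Every type occurs. When the fields are taken as the dependent variables, the corresponding Lax equations are the commuting polynomial flows of [2] and [3, §7]:

| $L_0$ | $d$ | Affine algebra |
|---|---|---|
| type I | $n-1$ | $A_{n-1}^{(1)}$ |
| $AB$, with $a,b$ even | $n/2$ | $C_{n/2}^{(1)}$ |
| $AB$, with $a+b$ odd | $(n-1)/2$ | $A_{n-1}^{(2)}$ |
| $AB$, with $a,b$ odd | $n/2-1$ | $D_{n/2}^{(2)}$ |

Here $D_2^{(2)}$ is read as $A_1^{(1)}$. Thus every nontrivial pair arises from one of these hierarchies by a polynomial substitution $\mathbf w=\mathbf w(\mathbf u,\mathbf u_x,\dots)$.

## 3. Scattering Amplitudes in Symbolic Form

### 3.1 Symbols

Let $I$ be a finite index set, and write $k_I=\sum_{i\in I}k_i$. For $y\in\mathcal A$, substitute $\mathbf u=\sum_{i\in I}\varepsilon_i\mathbf v_ie^{k_ix}$, and let $y[I]$ be the coefficient of $e^{k_Ix}\prod_i\varepsilon_i$. This is a multilinear form in the vectors $\mathbf v_i\in\mathbb C^N$, polynomial in the $k_i$ and symmetric in the pairs $(k_i,\mathbf v_i)$. It determines the part of $y$ of degree $|I|$. We have

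$$(y\tilde y)[I]=\sum_{J\subseteq I}y[J]\,\tilde y[I\setminus J],\qquad (Dy)[I]=k_I\,y[I].$$

Allowing rational functions of the $k_i$, and infinitely many degrees, gives a commutative differential ring $\mathcal E\supset\mathcal A$.

The derivation $D_t$ extends to $\mathcal E$. To obtain $(D_ty)[I]$, merge the arguments indexed by a nonempty $J\subseteq I$ into the single argument $(k_J,\mathbf F[J])$ of $y$, and sum over $J$. This preserves $k_I$ and does not lower degrees. Its degree-preserving part is right multiplication by $\sum_i\Lambda_i(k_i)$, where $\Lambda(k)$ is the matrix symbol of the linear part of $\mathbf F$ and $\Lambda_i$ acts on $\mathbf v_i$.

For $X=\sum x_jD^j$, put $X[I](p)=\sum x_j[I]p^j$. Operators act on expressions $\psi e^{px}$, where the symbols of $\psi$ are also rational in $p$. We suppress the exponential, so that
$$(X\psi)[I]=\sum_{J\subseteq I}X[I\setminus J](p+k_J)\,\psi[J].$$

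### 3.2 Amplitudes

Let $L$ be normalised, of order $n\ge2$, with constant part $P(D)$. The equation $L\psi=P(p)\psi$ determines $\psi$ recursively from $\psi[\emptyset]$. We take $\psi[\emptyset]=1$. For $I\neq\emptyset$,

$$\psi[I]=-\frac{T[I]}{P(p+k_I)-P(p)},$$

where $T$ is the Born series

$$T[I]=\sum(-1)^{j-1}\frac{\prod_{i=1}^{j}L[I_i\setminus I_{i-1}](p+k_{I_{i-1}})}{\prod_{i=1}^{j-1}\bigl(P(p+k_{I_i})-P(p)\bigr)}. \tag{4}$$

The sum is over chains $\emptyset=I_0\subsetneq\dots\subsetneq I_j=I$. Since $L$ is normalised, $\psi[I]=O(1/p)$ as $p\to\infty$.

Suppose $P(q)=P(p)$ and $q\ne p$. The *amplitude* $z(q,p)$ is the collection of all $T[I]$, restricted to $k_I=q-p$. It is well defined, because only proper subsets of $I$ occur in the denominators of (4). Once these denominators are cleared, its coefficients are polynomials in $p$ and $q$.

Let $\mu_n$ be the group of $n$th roots of unity, and let $\zeta(p)=P(p)^{1/n}=p+O(1/p)$. For large $p$, the solutions of $P(q)=P(p)$ are
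$$q=\phi_\omega(p)=\zeta^{-1}(\omega\zeta(p)),\qquad\omega\in\mu_n.$$
They satisfy $\phi_\eta\circ\phi_\theta=\phi_{\eta\theta}$ and $\sum_\omega\phi_\omega=0$. A rational function invariant under all the $\phi_\omega$ lies in $\mathbb C(P)$, and an invariant polynomial lies in $\mathbb C[P]$.

Let $\mathbb F$ be the field of germs of functions meromorphic at $k=\infty$. As a polynomial in $p$, $P(p+k)-P(p)$ has $n-1$ simple roots in $\mathbb F$:
$$p_\omega=\frac{k}{\omega-1}+O(1/k),\qquad q_\omega:=p_\omega+k=\phi_\omega(p_\omega),\qquad\omega\ne1.$$
Put $z_\omega=z(q_\omega,p_\omega)$, let $\ell_\omega\in\mathbb F^N$ be its part of degree one, and let $\Omega=\{\omega\neq1:z_\omega\ne0\}$. A *relation* is an identity $\sum c_\omega z_\omega=0$ with $c_\omega\in\mathbb F$.

Suppose that $P(-p)=(-1)^nP(p)$. Then $(q_{1/\omega},p_{1/\omega})=(-p_\omega,-q_\omega)$. Since $L^*[I](p)=L[I](-p-k_I)$, reversing the chains in (4) shows that the amplitudes of $L^\dagger$ are

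$$z^\dagger_\omega=(-1)^nz_{1/\omega}. \tag{5}$$

**Example 2.** For the Sawada–Kotera operator $L=D^3+uD$ we have $\ell_\omega=p_\omega$. For $L^\dagger=D^3+uD+u_x$ we have $\ell^\dagger_\omega=q_\omega$. The ratio $q/p$ reflects the identity $DL=L^\dagger D$, as the next lemma explains.

**Lemma 1.** *Let $L$ and $\tilde L$ be normalised with the same constant part, and let $G$ be a polynomial. There is at most one $X\in\mathcal E[D]$ with constant part $G(D)$ such that $XL=\tilde LX$. It exists if and only if*

$$G(q_\omega)z_\omega=G(p_\omega)\tilde z_\omega\quad\text{for all }\omega\ne1. \tag{6}$$

*In that case $X\psi=G(p)\tilde\psi$, and $X-G(D)$ has order less than $\deg G$.*

*Proof.* An operator that annihilates $\psi$ is zero, as its part of lowest degree shows. By the uniqueness of $\tilde\psi$, the equation $XL=\tilde LX$ is therefore equivalent to $X\psi=G(p)\tilde\psi$, and $X$ is unique.

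Suppose that $X_<$, with terms of degree below $e$, solves the latter equation in degrees below $e$. Put $\Phi=G(p)\tilde\psi-X_<\psi$. For $|I|=e$ we must take $X[I]=\Phi[I]$, which is possible exactly when $\Phi[I]$ is polynomial in $p$.

Now $(\tilde L-P(p))\Phi=Y\psi$, where $Y=X_<L-\tilde LX_<$. Hence $Y$ has no terms of degree below $e$, and
$$\bigl(P(p+k_I)-P(p)\bigr)\Phi[I]=Y[I](p).$$
The right side is a polynomial in $p$. At $p=p_\omega(k_I)$ the left side equals $G(q_\omega)z_\omega[I]-G(p_\omega)\tilde z_\omega[I]$. Thus $\Phi[I]$ is polynomial exactly when (6) holds in degree $e$. The order bound follows inductively, because $\psi[J]$ and $\tilde\psi[J]$ are $O(1/p)$ for $J\neq\emptyset$. ∎

### 3.3 Poles

Let $\eta$, $\theta$ and $\omega=\eta\theta$ differ from $1$. Fix a large $k$, and put
$$r=\phi_\eta(p_\omega),\qquad \bar r=\phi_{1/\theta}(p_{1/\omega}).$$
Call the pair $(\eta,\theta)$ *mirrored* if

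$$r+\bar r=q_\omega+p_{1/\omega} \tag{7}$$

identically in $k$. Set $\epsilon=P'(r)/P'(\bar r)$ for a mirrored pair, and $\epsilon=0$ otherwise.

**Lemma 2.** *Let $Z=\sum c_\nu z_\nu$ and $\emptyset\ne J\subsetneq I$. On $k_I=k$, the residue of $Z[I]$ at $k_J=r-p_\omega$ is $-1/P'(r)$ times*

$$c_\omega\, z_\eta[J]\,z_\theta[I\setminus J]-\epsilon\,c_{1/\omega}\,z_{1/\eta}[J]\,z_{1/\theta}[I\setminus J]. \tag{8}$$

*Hence every relation satisfies*

$$c_\omega\,z_\eta\otimes z_\theta=\epsilon\,c_{1/\omega}\,z_{1/\eta}\otimes z_{1/\theta}, \tag{9}$$

*where the first factors are evaluated at $r-p_\omega$ and the second at $q_\omega-r$.*

*Proof.* Only chains containing $J$ or $I\setminus J$ give poles on which $k_J$ is constant, and no chain contains both. Let $s\ne p,q$ be a root of $P(s)=P(p)$. Cutting the chains at $J$ shows that $z(q,p)[I]$ has a pole at $k_J=s-p$ with residue
$$-z(s,p)[J]\;z(q,s)[I\setminus J]\,/\,P'(s).$$
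Cutting at $I\setminus J$ gives a pole at $k_J=q-s$ with residue
$$z(q,s)[J]\;z(s,p)[I\setminus J]\,/\,P'(s).$$
The roots $s=p,q$ give poles only at $k_J=0$ and $k_J=k$.

For $z_\nu$ and $s=\phi_\xi(p_\nu)$, the limits of $k_J/k$ at these two poles, as $k\to\infty$, are
$$\frac{\xi-1}{\nu-1}\qquad\text{and}\qquad\frac{\xi/\nu-1}{1/\nu-1}.$$
The number $(\eta-1)/(\omega-1)$ differs from $0$ and $1$, and it determines $(\eta,\omega)$. Indeed, a complex affine map that fixes $1$ and sends $\eta,\omega$ to points of the unit circle preserves that circle, so it is the identity.

The only possible contributions are therefore the first pole for $(\nu,\xi)=(\omega,\eta)$ and the second for $(\nu,\xi)=(1/\omega,1/\theta)$. These coincide exactly when (7) holds. ∎

### 3.4 Time dependence

**Lemma 3.** *Let $(L,M)$ be a normalised Lax pair, and let $R(D)$ be the constant part of $M$. Then*
$$D_tz_\omega=\sigma_\omega z_\omega,\qquad\sigma_\omega(k)=R(q_\omega)-R(p_\omega).$$
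*In particular, $\ell_\omega\Lambda=\sigma_\omega\ell_\omega$.*

*Proof.* By the Lax equation, $L-P(p)$ annihilates $D_t\psi-M\psi+R(p)\psi$. This expression vanishes in degree zero, so it is zero. Thus
$$(D_t\psi)[I]=\bigl(R(p+k_I)-R(p)\bigr)\psi[I]+\sum_{J\subsetneq I}M[I\setminus J](p+k_J)\,\psi[J].$$
Multiply by $P(p+k_I)-P(p)$, which commutes with $D_t$, and put $p=p_\omega(k_I)$. The last sum is regular there and drops out. ∎

## 4. Factors of Operators with Polynomial Coefficients

Let $\mathcal K$ be the field of fractions of $\mathcal A$. A nonconstant $y\in\mathcal A$ never divides $y_x$, because $y_x$ has no larger degree and contains a higher derivative. Differentiation therefore raises the order of every pole. So an element of $\mathcal K$ whose derivative lies in $\mathcal A$ itself lies in $\mathcal A$.

We also need an analogue of Gauss's lemma.

**Lemma 4.** *A monic right factor $X\in\mathcal K[D]$ of a monic operator $Y\in\mathcal A[D]$ belongs to $\mathcal A[D]$.*

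*Proof.* Let $X$ and $Y$ have orders $s$ and $m$, with $0<s<m$. Let $e_i$, for $0\le i<m$, be the class of $D^i$ in $\mathcal K[D]/\mathcal K[D]X$. Write each $s$-fold exterior product of the $e_i$ as a multiple of $e_0\wedge\dots\wedge e_{s-1}$, and collect the multipliers in a vector $\pi$. Its entries include $1$ and, up to sign, the coefficients of $X$. Since $Ye_0=0$, we have
$$\pi_x=(\mathsf N+\operatorname{sub}X)\pi$$
for a matrix $\mathsf N$ over $\mathcal A$.

Let $y$ be the least common denominator of $\pi$. Then $(y\pi)_x=(\mathsf N+\beta)y\pi$, where $\beta=\operatorname{sub}X+y_x/y$. The entries of $y\pi$ are coprime, so $\beta\in\mathcal A$.

Substitute a polynomial function $\mathbf u(x)$ for which $y\not\equiv0$. The Wronskian of a basis of $\ker X$ is a constant multiple of $y\exp(-\int\beta\,dx)$. The basis consists of solutions of $Y$, so they are entire, and we may choose them with distinct orders of vanishing, all less than $m$, at $x=0$. Hence $y$ vanishes at $0$ to order at most $s(m-s)$.

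Suppose $y$ has an irreducible factor $y_0$, and let $v$ be a variable of highest order in $y_0$. Choose a point where $y_0=0$ and $\partial y_0/\partial v\ne0$. The equations $D^jy_0=0$, for $1\le j\le s(m-s)$, can be solved successively for $D^jv$. By Hermite interpolation, some polynomial $\mathbf u(x)$ has the resulting jet at $x=0$ and has $y\ne0$ at $x=1$. This contradicts the bound, so $y$ is constant. ∎

## 5. Proof of the Classification

### 5.1 Step 1: Reducing the order

Choose a monic $L_0\in\mathcal A[D]$ of least positive order such that $L\in\mathbb C[L_0]$. If its order were one, the normalised operator $L$ would have constant coefficients. So its order is at least two, and it is normalised.

The operator $(L_0)_t-[M,L_0]$ commutes with $L$ and has zero constant part. It vanishes by Lemma 1, and so $(L_0,M)$ is a nontrivial Lax pair. From now on we write $L$ for $L_0$, and we may add constants to it.

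We claim that $\Omega$ generates $\mu_n$. In a generic fibre of $P$, join $p$ to $q$ whenever $z(q,p)\ne0$. This graph is preserved by analytic continuation, so its components are blocks for the monodromy group of $P$. Near infinity they are the orbits of the group $H$ generated by $\Omega$.

By Ritt's theorem [19], the blocks of a block system for a polynomial $P$ are the fibres of a polynomial $P_0$ with $P=f(P_0)$. Take $P_0$ monic; its degree is $|H|$. Lemma 1, with $\tilde L=L$ and $G=P_0$, gives a monic $X$ such that $X\psi=P_0(p)\psi$. Then $f(X)=L$. Comparing coefficients from the top expresses those of $X$ as differential polynomials in those of $L$. Minimality now gives $|H|=n$.

### 5.2 Step 2: Finding the relations

If there is no nonzero relation, we say that *case I* holds, and we put $\Omega'=\Omega=\mu_n\setminus\{1\}$. Otherwise we say that *case II* holds. Then $n\ge3$, by Step 1.

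**Proposition 1.** *In case II, $\Omega$ contains $\mu_n\setminus\{\pm1\}$. After a constant is added to $L$, we have $P(-p)=(-1)^nP(p)$ and*

$$G(q_\omega)z_\omega=G(p_\omega)z_\omega^\dagger\qquad(\omega\ne1) \tag{10}$$

*for a monic even or odd polynomial $G$ that is divisible by no $P-\lambda$. For even $n$, $-1\in\Omega$ if and only if $G$ is even. If $\Omega'$ contains one element of each set $\{\omega,1/\omega\}\subseteq\Omega$, then the $z_\omega$ with $\omega\in\Omega'$ are independent.*

*Proof.* **(a) The set $\Omega$.** Suppose that $\eta,\theta\in\Omega$ and $\omega=\eta\theta\notin\Omega\cup\{1\}$. Applying (9) to the relation $z_\omega=0$ gives $\omega=-1$ and $1/\eta,1/\theta\in\Omega$.

If no such pair exists, $\Omega\cup\{1\}$ is a group. If one exists, we show that $-\xi\in\Omega$ for every $\xi\in\Omega$. When $\xi\eta\ne\pm1$, this follows from $-\xi=(\xi\eta)\theta$. When $\xi\eta=1$ or $-1$, we have $-\xi=\theta$ or $1/\eta$, respectively. Hence $\Omega\cup\{\pm1\}$ is a group. In either situation the group is $\mu_n$, by Step 1.

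**(b) Parity.** If $-1\in\mu_n\setminus\Omega$, take the relation $z_{-1}=0$ and $\omega=-1$. Otherwise take any relation and any $\omega$ with $c_\omega\ne0$. For each $\eta\ne1,\omega$, both $\eta$ and $\theta=\omega/\eta$ lie in $\Omega$. By (9), the pair is mirrored, and $z_{1/\eta}$ is a nonzero multiple of $z_\eta$. If $\omega\in\Omega$, the last statement also holds for $\eta=\omega$: either $\omega=-1$, or we may use $\eta=1/\omega$.

Equation (7) holds trivially for $\eta=1$ and $\eta=\omega$. Summing it over $\mu_n$ gives $q_\omega+p_{1/\omega}=0$. It then says that negation carries one fibre of $P$ onto another. Hence $P(-p)-(-1)^nP(p)$ is constant, and adding a constant to $L$ makes it zero. All pairs are now mirrored, with $\bar r=-r$ and $\epsilon=(-1)^{n-1}$.

**(c) A cocycle.** For $q=\phi_\omega(p)$ with $\omega\in\Omega$, define $\kappa$ by $z^\dagger(q,p)=\kappa(q,p)z(q,p)$. Put $\kappa(p,p)=1$. For even $n$, put $\kappa(-p,p)=\delta$, where $\delta=1$ if $-1\in\Omega$, in agreement with (5), and $\delta=-1$ otherwise. The function $\kappa$ is rational on each component of the curve $P(q)=P(p)$. By (5),

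$$\kappa(q,p)\,\kappa(-p,-q)=1. \tag{11}$$

We claim that, for any three points of a generic fibre,

$$\kappa(q,p)=\kappa(q,r)\,\kappa(r,p). \tag{12}$$

Let $r=\phi_\eta(p)$ and $q=\phi_\theta(r)$, with $\eta,\theta\in\Omega$ and $\omega=\eta\theta\ne1$. If $\omega\ne-1$, then (12) is (9) for the relation $\kappa z_\omega-(-1)^nz_{1/\omega}=0$. If $\omega=-1\notin\Omega$, it is (9) for the relation $z_{-1}=0$.

For odd $n$ this covers all triples of distinct points. Exchanging $p$ and $r$ then gives $\kappa(r,p)\kappa(p,r)=1$, and the claim follows.

For even $n$ it covers the triples in which no two points agree up to sign. Moreover, $\kappa(-r,p)=\delta\kappa(r,p)$. This is clear for $r=\pm p$. Otherwise it follows from (12) with $q=-r$ when $\delta=1$, and from (12) with $q=-p$, together with (11), when $\delta=-1$. Equation (11) now gives $\kappa(r,-p)=\delta\kappa(r,p)$ and $\kappa(r,p)\kappa(p,r)=1$. These three identities settle the remaining triples.

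**(d) The polynomial $G$.** We use the averaging argument of Hilbert's Theorem 90. For $0\le j<n$, the sum
$$G(q)=\sum_{p:\,P(p)=P(q)}\kappa(q,p)\,p^j$$
is a rational function of $q$. By the Vandermonde determinant it is nonzero for some $j$, and (12) gives $\kappa(q,p)=G(q)/G(p)$.

Multiply $G$ by an element of $\mathbb C(P)$ so that it becomes a monic polynomial divisible by no $P-\lambda$. This proves (10). By (11), $G(-p)/G(p)\in\mathbb C(P)$. Neither $G(p)$ nor $G(-p)$ has a factor $P-\lambda$, so the ratio is constant. Thus $G$ is even or odd, and for even $n$ the ratio is $\delta$.

**(e) Independence.** Let $c$ be supported on $\Omega'$, with $c_\omega\ne0$, and suppose that $\omega=\eta\theta$ with $\eta,\theta\in\Omega$. If $\omega\ne-1$, then $c_{1/\omega}=0$. If $\omega=-1$, we use (12). In these two cases (8) becomes, respectively,

$$c_\omega\,z_\eta\otimes z_\theta\qquad\text{or}\qquad 2c_\omega\,z_\eta\otimes z_\theta. \tag{13}$$

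Neither is zero, so $c$ is not a relation. By (a), such $\eta,\theta$ exist unless $\Omega=\{\pm i\}$, and then $\Omega'$ has only one element. ∎

### 5.3 Step 3: Passing to the linear parts

Step 2 made no use of the evolution equation. We use it now.

**Proposition 2.** *In both cases, the vectors $\ell_\omega$ with $\omega\in\Omega'$ are independent over $\mathbb F$.*

*Proof.* Suppose that some $\sigma_\omega$ is affine, say $\sigma_\omega=ck+c'$. Then $\phi_\omega$ increases $R(p)-cp$ by $c'$. Since $\phi_\omega$ has finite order, $c'=0$. The expansion of $R(p)-cp$ in powers of $\zeta$ is thus invariant under $\zeta\mapsto\omega\zeta$. So $c$ is the coefficient of $\zeta$ in $R$, and does not depend on $\omega$.

Replace $\mathbf F$ by $\mathbf F-c\mathbf u_x$ and $M$ by $M-cD$. This affects neither the hypotheses nor the conclusions of the theorem. Every affine $\sigma_\omega$ is now zero, and the corresponding $\omega$, together with $1$, form the stabiliser $H_0$ of $R$. This subgroup is proper. Otherwise $R\in\mathbb C[P]$, so $M\in\mathbb C[L]$ by (2), and the pair would be trivial.

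Assume that $Z=\sum_{\Omega'}c_\nu z_\nu$ has zero linear part and that some $c_\omega\ne0$. Eigenspaces of $\Lambda$ for distinct eigenvalues are independent, so we may assume that all terms have the same $\sigma_\nu=\sigma$. Then $D_tZ=\sigma Z$, and $Z\ne0$ by Step 2.

Suppose first that $\omega\notin H_0$. In the lowest nonzero degree of $Z$, which is at least two,
$$Z[I]\Bigl(\sum_i\Lambda_i(k_i)-\sigma(k_I)\Bigr)=0.$$
So, locally, $\sigma(k_I)=\sum_i\alpha_i(k_i)$, where the $\alpha_i$ are eigenvalues of $\Lambda$. A mixed derivative gives $\sigma''=0$, a contradiction. The $\ell_\nu$ with $\nu\in\Omega'\setminus H_0$ are therefore independent, and $\ell_\nu\ne0$ for all $\nu\in\Omega\setminus H_0$.

Suppose next that $\omega\in H_0$, so that $n\geq3$. Take a primitive root $\eta$ and put $\theta=\omega/\eta$. Replacing $\eta$ by $1/\eta$ if necessary, we have $\theta\ne-1$. Then $\eta,\theta\in\Omega\setminus H_0$. The residue (8) of the quadratic part $Z_2$ is nonzero. In case I this follows from the independence just proved, and in case II from (13).

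On the other hand,
$$Z_2\Lambda_1(k_1)=-Z_2\Lambda_2(k_2).$$
Let $\chi$ be the monic polynomial of least degree, over the field of the coefficients, for which $Z_2\chi(\Lambda_1(k_1))=0$. Its roots are eigenvalues of both $\Lambda(k_1)$ and $-\Lambda(k_2)$, so they are constants. Thus $\chi$ has constant coefficients, and $\chi(\Lambda_1)$ annihilates the residue as well.

The first tensor factor of that residue lies in the span of $\ell_\eta$ and $\ell_{1/\eta}$. On this span $\chi(\Lambda)$ is injective for large $k$, because $\sigma_\eta$ and $\sigma_{1/\eta}$ are not constant. This is a contradiction. ∎

If the linear parts of some elements $w_i\in\mathcal A$ are independent over $\mathbb C[D]$, then the $D^jw_i$ have independent differentials at $0$, so the $w_i$ are differentially independent. In case I, the $n-1$ independent vectors $\ell_\omega$ are combinations of the linear symbols of the $n-1$ coefficients of $L$. Hence $L$ is of type I. From now on we assume case II.

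### 5.4 Step 4: Constructing a polynomial intertwiner

By (10) and Lemma 1, there is a unique $B\in\mathcal E[D]$ with constant part $G(D)$ such that

$$BL=L^\dagger B. \tag{14}$$

It is monic of order $b=\deg G$. Taking adjoints in (14) and using uniqueness gives $B^\dagger=B$. We show that $B\in\mathcal A[D]$.

For $X=\sum_{j\le b}\xi_jD^j$, the coefficient of $D^{n+j-1}$ in $L^\dagger X-XL$ is $nD\xi_j$ plus a linear differential expression in $\xi_{j+1},\dots,\xi_b$. The equation $XL=L^\dagger X$ is therefore equivalent to a system
$$D\xi=\mathsf N\xi,\qquad\mathsf C_0\xi=0,$$
with matrices over $\mathcal A$ and with $\mathsf N$ strictly triangular. Put $\mathsf C_{i+1}=(\mathsf C_i)_x+\mathsf C_i\mathsf N$, and let $W\subseteq\mathcal K^{b+1}$ be the common kernel of the $\mathsf C_i$. This subspace is invariant under $D-\mathsf N$.

All the $\mathsf C_i$ annihilate the coefficient vector of $B$. If $W$ were zero, Cramer's rule would give a nonzero element of $\mathcal A$ annihilating that vector. This is impossible, since one entry is $1$.

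Choose a nonzero $\xi\in W$ whose operator $X$ has least order, and make $X$ monic. Then $D\xi-\mathsf N\xi\in W$ has lower order, so it is zero. Hence $XL=L^\dagger X$. By triangularity and the first paragraph of Section 4, the $\xi_j$ lie successively in $\mathcal A$.

By Lemma 1, the constant part of $X$ is $G$ times a function invariant under $\Omega$, that is, an element of $\mathbb C(P)$. Since $G$ has no factor $P-\lambda$ and $X$ has order at most $b$, that constant part is $G$. Uniqueness gives $B=X\in\mathcal A[D]$.

### 5.5 Step 5: Factorising the Lax operator

Let $g$ be the monic polynomial of least degree such that $G$ divides $g(P)$. For odd $n$, it is even or odd. Lemma 1, applied from $L^\dagger$ to $L$ with the polynomial $g(P)/G$, shows that $B$ is a right factor of $g(L)$. The quotient lies in $\mathcal A[D]$ by the division algorithm.

**Proposition 3.** *The degree of $g$ is at most one.*

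*Proof.* Suppose that $\deg g\ge2$, and choose a monic proper divisor $h\ne1$ of $g$. For odd $n$ we choose $h$ even or odd, unless $g=\lambda^2-\lambda_1^2$ with $\lambda_1\ne0$, in which case we take $h=\lambda-\lambda_1$.

Put $U=h(L)$. In $\mathcal K[D]$, let $B_1$ be the monic greatest common right divisor of $U$ and $B$, and let $B_2$ be their monic least common left multiple. Write
$$U=CB_1,\qquad B=EB_1,\qquad B_2=YB_1.$$
Both $B_1$ and $B_2$ are right factors of $g(L)$. By Lemma 4 and division, all these operators lie in $\mathcal A[D]$.

Since $C$ and $E$ are right coprime, the natural map
$$\mathcal K[D]/\mathcal K[D]Y\longrightarrow\mathcal K[D]/\mathcal K[D]C\ \oplus\ \mathcal K[D]/\mathcal K[D]E$$
is an isomorphism. In the bases of powers of $D$, its determinant $\Delta$ is a nonzero element of $\mathcal A$. The map commutes with $D$, so
$$\Delta_x=(\operatorname{sub}C+\operatorname{sub}E-\operatorname{sub}Y)\Delta.$$
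Thus $\Delta$ divides $\Delta_x$ and is constant. It follows that

$$\operatorname{sub}B_1+\operatorname{sub}B_2=\operatorname{sub}U+\operatorname{sub}B. \tag{15}$$

Also $\Delta\ne0$ at $\mathbf u=0$, so the constant parts of $C$ and $E$ are coprime. The constant parts of $B_1$, $E$ and $B_2$ are therefore
$$G_1=\gcd(G,h(P)),\qquad G_2=G/G_1,\qquad h(P)G_2.$$
By the minimality of $g$, neither $G_1$ nor $G_2$ is constant. By the choice of $h$, the reflection $p\mapsto-p$ either preserves both or exchanges them, up to sign.

We now compute the linear part of (15). The left ideals generated by $U$ and $B$ are stable under right multiplication by $L$, and so are their sum and intersection. Thus each $X\in\{U,B,B_1,B_2\}$ satisfies $XL=\tilde LX$ for a normalised $\tilde L\in\mathcal A[D]$ with constant part $P$.

Let $X_0$ be the constant part of $X$, and let $[1]$ denote a symbol of degree one. With $q=p+k$, the linear part of $XL=\tilde LX$ reads
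$$\frac{X[1](p)}{X_0(p)}=\frac{\bigl(X_0(q)/X_0(p)\bigr)L[1](p)-\tilde L[1](p)}{P(q)-P(p)}.$$
Compare the coefficients of $1/p$ at infinity. On the left we obtain $(\operatorname{sub}X)[1]$. On the right we may replace $X_0(q)/X_0(p)$ by $1$, and then the coefficient is the sum of the residues at the $p_\omega$. Using (6), we find
$$(\operatorname{sub}X)[1]=\sum_{\omega\ne1}\Bigl(1-\frac{X_0(q_\omega)}{X_0(p_\omega)}\Bigr)\rho_\omega,\qquad\rho_\omega=\frac{\ell_\omega}{P'(q_\omega)-P'(p_\omega)}.$$

Put $\kappa_i=G_i(q_\omega)/G_i(p_\omega)$ and $\tau_\omega=(1-\kappa_1)(1-\kappa_2)$. Then (15) gives
$$\sum_{\omega\ne1}\tau_\omega\rho_\omega=0.$$
Equations (5) and (10) give $\rho_{1/\omega}=\kappa_1\kappa_2\rho_\omega$. The reflection property of $G_1,G_2$ gives $\tau_{1/\omega}=\tau_\omega/(\kappa_1\kappa_2)$. So the terms for $\omega$ and $1/\omega$ are equal, and Proposition 2 forces $\tau_\omega=0$ for primitive $\omega$.

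One of $G_1,G_2$ is therefore a nonconstant polynomial in $P$. Then some $P-\lambda$ divides $G$, which is a contradiction. ∎

If $g=1$, then $B=1$ and we take $A=L$. Otherwise $g=\lambda-\lambda_1$, where $\lambda_1=0$ for odd $n$, and we replace $L$ by $L-\lambda_1$. In both cases $L=AB$ with $A\in\mathcal A[D]$. The order of $A$ is positive, since $P$ does not divide $G$. Equation (14) becomes $BAB=BA^\dagger B$, so $A=A^\dagger$.

By Proposition 1, $|\Omega'|=\lfloor a/2\rfloor+\lfloor b/2\rfloor=d$. The $d$ independent vectors of Proposition 2 are combinations of the linear symbols of the $d$ fields of $A$ and $B$. These symbols are therefore independent, and the fields are differentially independent.

It remains to determine $M$. For primitive $\omega$, the amplitudes $z_\omega$ and $z_{1/\omega}$ are proportional, so $\sigma_\omega=\sigma_{1/\omega}$. This says that $R(p)+R(-p)\in\mathbb C[P]$. After a polynomial in $L$ is subtracted from $M$, the polynomial $R$ is odd. The constant part of $M_j$ has degree $j$ and the parity of $j$, so only odd $j$ remain in (2).

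Finally, differentiating (14) shows that $X=B_t+BM+M^*B$ satisfies $XL=L^\dagger X$. Its constant part is $G(p)(R(p)+R(-p))=0$, so $X=0$ by Lemma 1. The equation for $A$ in (3) then follows from the Lax equation. Theorem 1 is proved. ∎

## 6. Examples

Write
$$Q(w)=D^2+w,\qquad S(w)=D^3+wD+\tfrac12w_x.$$

### 6.1 Scalar equations

For $N=1$, Theorem 1 leaves six forms for $L_0$, whatever the order of the equation:

$$Q(w),\qquad S(w),\qquad Q(w)D,\qquad DQ(w),\qquad S(w)D,\qquad DS(w). \tag{16}$$

The first gives the KdV hierarchy, the second the Kaup–Kupershmidt hierarchy, and the next two the Sawada–Kotera hierarchy. The two Sawada–Kotera operators of [7] are thus the two orderings of one pair of factors.

For $S(w)D$ we have $M_3=D^3+\frac34wD$, and the Lax equation is
$$w_t=-\tfrac12w_{3x}-\tfrac34ww_x.$$
Up to a rescaling of time, this is the KdV flow of $Q(w/4)$. The operator $DS(w)$ is the adjoint of $S(w)D$ and gives the same flows.

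### 6.2 Two-component systems

For $N=2$ there are eleven further forms. One is the Boussinesq operator, of type I with $n=3$. The other ten are the products with
$$(a,b)=(4,0),(2,2);\quad(5,0),(4,1),(3,2),(2,3),(1,4);\quad(5,1),(3,3),(1,5).$$
The Hirota–Satsuma operator computed in [7] is $Q(u+v)Q(u-v)$. The Drinfel'd–Sokolov–Wilson operator is $S(u+v)S(u-v)$.

### 6.3 Conservation laws

The paper [7] ends by asking for a condition on a Lax pair that guarantees infinitely many local conservation laws. In our setting, nontriviality is such a condition.

**Corollary 1.** *A system (1) with a nontrivial Lax pair has infinitely many polynomial conserved densities that are linearly independent modulo constants and total derivatives.*

*Proof.* The model systems have this property [3]. Suppose that a density $\varrho(\mathbf w)$ becomes trivial after the substitution $\mathbf w=\mathbf w(\mathbf u,\mathbf u_x,\dots)$. Then the adjoint of the linearisation of $\mathbf w$ annihilates $\delta\varrho/\delta\mathbf w$.

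The constant part of this adjoint has rank $d$ over $\mathbb C(k)$, so it is injective on symbols of positive degree. Thus, if $\delta\varrho/\delta\mathbf w$ vanishes at $\mathbf u=0$, it vanishes identically in $\mathbf u$. By differential independence it then vanishes in $\mathbf w$, and $\varrho$ was already trivial. The substitution therefore has a kernel of dimension at most $d$ on classes of densities. ∎

## 7. Classification of Fifth-Order KdV-like Equations

We return to the family

$$u_t+\alpha u^2u_x+\beta u_xu_{xx}+\gamma uu_{3x}+u_{5x}=0, \tag{17}$$

which was examined in [7] with scaling invariant operators of orders two and three.

**Corollary 2.** *Equation (17) has a nontrivial Lax pair if and only if $\gamma\ne0$ and $(\alpha,\beta)$ appears in the table. Its nontrivial normalised Lax operators are exactly the monic nonconstant polynomials in the operators $L_0$ shown, where $c$ is an arbitrary constant.*

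| Equation | $(\alpha,\beta)$ | $L_0$ |
|---|---|---|
| Lax | $(\frac3{10}\gamma^2,\,2\gamma)$ | $Q(\frac1{10}\gamma u)$, $\ S(\frac25\gamma u+c)D$, $\ DS(\frac25\gamma u+c)$ |
| Sawada–Kotera | $(\frac15\gamma^2,\,\gamma)$ | $Q(\frac15\gamma u)D$, $\ DQ(\frac15\gamma u)$ |
| Kaup–Kupershmidt | $(\frac15\gamma^2,\,\frac52\gamma)$ | $S(\frac15\gamma u)$ |

*Proof.* The operator $L_0$ is one of (16), with $w\in\mathcal A$ nonconstant. Subtracting a polynomial in $L_0$, we may assume that (2) contains only odd $j$ not divisible by $n$.

Let $j$ be the largest index, and let $\omega$ be primitive. Then $\sigma_\omega\sim c_j(\omega^j-1)(\omega-1)^{-j}k^j$ as $k\to\infty$. By Lemma 3 and Proposition 2, $\sigma_\omega=-k^5$. Hence $j=5$, and

$$w_t=c_5K_5(w)+c_3K_3(w)+c_1w_x,\qquad c_5\ne0. \tag{18}$$

Here $K_j$ is the flow generated by $M_j$, and $K_3=0$ when $n=3$.

For $n=2$ and $n=3$, $K_5$ is a nonzero multiple of the Lax, Sawada–Kotera or Kaup–Kupershmidt flow, with the normalisations in the table [7]. For $n=4$, it has linear term $-\frac14w_{5x}$ and commutes with the KdV flow of Section 6.1. A homogeneous polynomial symmetry of KdV is determined by its linear term, because $\sum k_i^3\neq(\sum k_i)^3$ in two or more variables. So $K_5$ is a multiple of the Lax flow for $w/4$. In every case $K_5$ contains $w^2w_x$ and $ww_{3x}$ with nonzero coefficients.

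Give $u$ weight two and $D$ weight one, and let $\nu\ge2$ be the largest weight in $w$. The left side of (18) has weight at most $\nu+5$. If $\nu>2$, the top part of $w^2w_x$, of weight $3\nu+1$, cannot cancel. Therefore $w=b_0u+c$ with $b_0\ne0$.

The terms of weight seven in (18) now fix $(\alpha,\beta)$ and $b_0$ as in the table. For $n=3$, the coefficient of $u_{3x}$ forces $c=0$. For $n=2$ and $n=4$, a shift of $w$ changes the fifth-order flow by a combination of $K_3$ and $w_x$, so any $c$ can be compensated by $c_3$ and $c_1$. For $n=2$ the shift only adds a constant to $L_0$.

These choices also prove existence, and any polynomial in $L_0$ satisfies the same Lax equation. ∎

In particular Ito's equation, with $(\alpha,\beta)=(\frac29\gamma^2,2\gamma)$, has no nontrivial Lax pair in our sense, in any order and for any choice of weights.

## 8. Conclusions

Up to gauge and polynomial functions of $L$, every nontrivial polynomial scalar Lax pair comes by substitution from the Gelfand–Dickey operators or from the Drinfel'd–Sokolov products $AB$. For a fixed number of components only finitely many forms of $L_0$ occur. The model operators are scaling invariant even when the system is not, which helps to explain the success of the ansatz in [7].

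The theorem classifies the operators and the target hierarchies. It does not list all substitutions $\mathbf u\mapsto\mathbf w$, which must be found for a given system, as in Section 7. Matrix, pseudodifferential and non-monic operators lie outside its scope, as do rational coefficients and systems without a constant solution. The other classical Drinfel'd–Sokolov series have pseudodifferential scalar Lax operators, and it would be interesting to know whether the residue identity (9) has an extension that characterises them.

## References

1. P. D. Lax, Comm. Pure Appl. Math. 21 (1968), 467.
2. I. M. Gelfand and L. A. Dickey, Funct. Anal. Appl. 10 (1976), 259.
3. V. G. Drinfel'd and V. V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Sov. Math. 30 (1985), 1975.
4. M. Gürses, A. Karasu and V. V. Sokolov, *On construction of recursion operators from Lax representation*, arXiv:solv-int/9909003.
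5. V. V. Sokolov, *Algebraic structures related to integrable differential equations*, arXiv:1711.10613.
6. A. De Sole, V. G. Kac and D. Valeri, *On Lax operators*, Jpn. J. Math. 17 (2022), 63.
7. M. Hickman, W. Hereman, J. Larue and Ü. Göktaş, *Scaling invariant Lax pairs of nonlinear evolution equations*, arXiv:1110.0586.
8. S. Sakovich, *A note on Lax pairs of the Sawada–Kotera equation*, arXiv:1402.0127.
9. D. Talati, *Trivially related Lax pairs of the Sawada–Kotera equation*, arXiv:1407.0529.
10. F. Calogero and M. C. Nucci, *Lax pairs galore*, J. Math. Phys. 32 (1991), 72.
11. J. Adriazola, G. Biondini, W. Zhu and P. G. Kevrekidis, *Learning Lax pairs: revisiting the classical paradigm*, arXiv:2607.01493.
12. J. A. Sanders and J. P. Wang, J. Differential Equations 147 (1998), 410.
13. A. V. Mikhailov, V. Novikov and J. P. Wang, *Global results on the classification of two-component integrable evolutionary systems*, arXiv:2606.25802.
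14. S. Carpentier, *Arithmetic supports of Lax difference hierarchies*, arXiv:2606.24273.
15. I. M. Gelfand and L. A. Dickey, Russian Math. Surveys 30:5 (1975), 77.
16. A. V. Mikhailov and V. S. Novikov, *Perturbative symmetry approach*, arXiv:nlin/0203055.
17. V. E. Zakharov and E. I. Schulman, Physica D 1 (1980), 192.
18. M. Adler, Invent. Math. 50 (1979), 219.
19. J. F. Ritt, *Prime and composite polynomials*, Trans. Amer. Math. Soc. 23 (1922), 51.
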